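# Engineering reaction-diffusion networks with any prescribed set of gaits

Claude

*Autonomous unpublished manuscript*

**We determine which rhythms can be built into a network of identical chemical oscillators coupled only by passive diffusion. The chemistry is fixed, and the designer chooses reactor volumes and the lengths and cross-sections of permeable strips. For weak coupling we prove that any finite set of gaits can be installed in a planar network. Almost every choice of initial phases leads to one of these gaits, and a pulse applied to a single reactor switches between any two. The one condition on the oscillator is that the harmonics shared by the messenger waveform and its phase response curve have greatest common divisor one. This condition is also necessary at first order in the coupling. Published calculations indicate that the Belousov-Zhabotinsky (BZ) reaction satisfies it. As an application, we design a lamprey central pattern generator with no in-phase attractor. The results are theoretical and concern the reaction-diffusion equations, not only their phase approximation.**

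## INTRODUCTION

An animal's central pattern generator (CPG) must reach a useful rhythm from whatever state it starts in, and must change rhythm on a simple command. Litschel, Norton, Tserunyan and Fraden built a chemical CPG from BZ reactors set in polydimethylsiloxane (PDMS).[1] Their device produces one gait, the anti-phase traveling wave of a lamprey. It reached that gait in 85% of trials, and it has a competing in-phase attractor. They named as a future goal networks with several attractors that can be toggled by perturbing a small part of the network.

Later BZ networks have several attractors, but the designer does not choose them. Norton et al. showed how the volume ratio of two reactors moves their locking angle, and found that the in-phase attractor is present for equal volumes.[2] Hunter et al. studied a ring of four reactors, whose predicted gaits are those dictated by its symmetry.[3] One predicted gait never appeared, and 41% of the locked states were far from all of them.

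More freedom is available when the coupling need not be passive. Synchronization engineering shapes the harmonics of the interaction with delayed nonlinear feedback from an external controller.[4] In abstract phase models, coupling functions or weights can be chosen to stabilize given patterns.[5–7] Honeycomb Kuramoto networks have exponentially many stable states and no spurious ones, but the graph fixes their phase patterns.[8] Recent neural CPG designs change gait by modulating cellular or synaptic parameters.[9]

A diffusive link is much more constrained. It is linear, it acts in both directions, and its conductance is positive. The aim of this work is to show that these constraints place no limit on the gaits of a weakly coupled network. We first use strips of different lengths to shape every harmonic that the chemistry supplies. We then use small relay reactors to create the harmonics it lacks. Finally, we assemble a CPG with a prescribed set of gaits and no other attractors among its phase patterns.

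The interaction through a single passive strip is known from dendritic cable theory. There, cable length selects between in-phase and anti-phase locking,[10, 11] and a passive load shifts the frequency.[11] We also borrow directional coupling by unequal volumes[2] and localized coupling functions.[5, 6] To our knowledge, the two synthesis lemmas, the design theorem and its divisibility criterion are new.

## THEORETICAL METHODS

Reactor $i$ is well mixed and has volume $V_i$ and concentration vector $\mathbf c_i$. One species, which we call bromine, can leave it. Its concentration is $u_i=\mathbf e\cdot\mathbf c_i$. An isolated reactor obeys $d\mathbf c/dt=\mathbf R(\mathbf c)$, where $\mathbf R$ is smooth and has a linearly stable limit cycle $\gamma$ of period $T=2\pi/\omega$.

Reactors are joined by permeable strips with sealed sides. A strip of length $L$ and cross-section $\varepsilon A>0$ from reactor $i$ to reactor $j$ carries a bromine concentration $v$, and the network obeys

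$$\partial_t v=D\,\partial_x^2v-\kappa v,\qquad v(0,t)=Pu_i,\quad v(L,t)=Pu_j, \tag{1}$$

$$\frac{d\mathbf c_i}{dt}=\mathbf R(\mathbf c_i)+\frac{\varepsilon D}{V_i}\,\mathbf e\sum_{\text{ends at }i}A\,\partial_xv\big|_{x=0}. \tag{2}$$

In each term of the sum, $x$ is measured from the end at $i$. The constant $P>0$ is the partition coefficient, and $\kappa\ge0$ allows for loss of bromine in PDMS.[12] Strips may run in parallel. A strip with both ends in one reactor is a *loop*. The small parameter $\varepsilon$ scales all cross-sections together.

Each state in the basin of $\gamma$ has an asymptotic phase $\Theta(\mathbf c)$, which is a smooth function of the state.[13] Write the bromine waveform on the cycle as $\sum u_ne^{in\theta}$ and the phase response $\partial\Theta/\partial u$ as $\sum Z_ne^{in\theta}$. Define

$$g_n=PD\,\overline{Z_n}\,u_n,\qquad S=\{n\ge1:g_n\ne0\},\qquad d=\gcd S. \tag{3}$$

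The $g_n$ decay faster than any power of $n$.

Let $q_n=\sqrt{(\kappa+in\omega)/D}$, with $\operatorname{Re}q_n\ge0$. If the two end reactors follow $\gamma$, the periodic solution of Eq. 1 is

$$v=P\sum_nu_n\,\frac{e^{in\theta_i}\sinh q_n(L-x)+e^{in\theta_j}\sinh q_nx}{\sinh q_nL}.$$

Limits are understood when $q_0=0$. We multiply the resulting flux by the phase response and average over a period. After removing the common rotation $\omega t$, this gives the *phase model*

$$\dot\theta_i=\frac1{V_i}\sum_{\text{ends at }i}A\,\big[H_L(\theta_j-\theta_i)-C_L\big], \tag{4}$$

$$H_L(\varphi)=\sum_{n\in\mathbb Z}h_n(L)e^{in\varphi},\qquad h_n(L)=\frac{g_nq_n}{\sinh q_nL},\qquad C_L=\sum_{n\in\mathbb Z}g_nq_n\coth q_nL. \tag{5}$$

A dot denotes $d/d(\varepsilon t)$. We regard Eq. 4 as a vector field $F$ on the torus of phase differences $\phi$, measured from one reference reactor.

To exclude unwanted attractors, we use a global property of $F$ that survives small errors. A point is *chain recurrent* if it lies on closed pseudo-orbits with arbitrarily small jumps. A *box* is a product of full circles and open arcs with distinct endpoints. We call a box $U$ an *escape box* if there are $\lambda>0$ and a symmetric matrix $Q$ with a positive eigenvalue such that:

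- the symmetric part of $Q\,(DF-\lambda I)$ is positive definite on the closure of $U$;
- $\xi^{\mathsf T}Q\xi$ is bounded above as $\xi$ ranges over differences of points in a lift of $U$ to Euclidean space.

This is a quadratic cone condition of the kind used by Smith.[14] We call $F$ *selective* if its chain recurrent set consists of finitely many hyperbolic sinks, together with a remainder covered by finitely many escape boxes. The closures of these boxes must be disjoint and must not contain the sinks.

A *preparation* is a $C^1$ family of initial states, one for each $\phi$, in which all reactors lie in the basin of $\gamma$ and have phases $(0,\phi)$. The strip profiles belong to $H^2(0,L)$ and meet the boundary conditions, but are otherwise arbitrary.

**Lemma 1.** *Suppose that the phase model is selective, with sinks $p_1,\dots,p_M$. For sufficiently small $\varepsilon>0$ the following hold for Eqs. 1 and 2.*

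*(i) There are $M$ exponentially orbitally stable periodic states. Their phase differences tend to $p_1,\dots,p_M$ as $\varepsilon\to0$.*

*(ii) For a given preparation, almost every $\phi$ leads to one of these states.*

*(iii) Given an initial state whose reactors lie in the basin of $\gamma$ and whose phase differences lie in the basin of $p_m$, all states in a neighborhood of it converge to state $m$. The neighborhood does not depend on $\varepsilon$.*

The proof is in Supplement S3.

## RESULTS

### Control of the interaction function by strip length

A long strip attenuates each harmonic at a different rate and delays it by an angle that grows with length. The delay lets positive cross-sections do the work of coefficients of either sign.

**Lemma 2.** *Suppose that $S$ is nonempty. Fix a graph, volumes $V_i$, real constants $\Omega_i$ and a length $L_0>0$. On each edge fix a real trigonometric polynomial $h_{ij}=h_{ji}$ with frequencies in $\pm S$. Then the equations for the phase differences of*

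$$\dot\theta_i=\Omega_i+\frac1{V_i}\sum_jh_{ij}(\theta_j-\theta_i) \tag{6}$$

*can be approximated arbitrarily well in $C^1$ by the phase model of a network. The network uses only loops and strips along the given edges, all of length at least $L_0$.*

*Proof.* Let $\mathcal C$ be the closed convex cone in $C^1$ generated by the constants of both signs and the functions $H_L$ with $L\ge L_0$. Let $\Lambda$ be a continuous linear functional that is nonnegative on $\mathcal C$. It annihilates constants, and $\Lambda_n=\Lambda(e^{in\varphi})$ is $O(n)$.

Suppose that $\Lambda_n\ne0$ for some $n\in S$, and take the smallest such $n$. Since $\operatorname{Re}q_n$ increases strictly with $n\ge0$,

$$e^{L\operatorname{Re}q_n}\Lambda(H_L)=4\operatorname{Re}\!\left(g_nq_n\Lambda_ne^{-iL\operatorname{Im}q_n}\right)+o(1)\qquad(L\to\infty).$$

Because $\operatorname{Im}q_n>0$, the right side is negative for some arbitrarily large $L$. This is a contradiction, so $\Lambda_n=0$ for all $n\in S$. By the Hahn-Banach separation theorem, $\mathcal C$ contains every $h_{ij}$. Finitely many parallel strips therefore approximate $h_{ij}$ up to a constant.

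It remains to correct the constant term at each reactor. A loop at reactor $i$ adds $A/V_i$ times

$$2[H_L(0)-C_L]=-2\sum_ng_nq_n\tanh(q_nL/2).$$

The derivative of this expression in $L$ is $-\sum g_nq_n^2\operatorname{sech}^2(q_nL/2)$. For large $L$ it is dominated by the term $n=0$ if $g_0q_0\ne0$, and otherwise by the pair $\pm\min S$. In neither case does it vanish identically. Hence some loop with $L\ge L_0$ gives a nonzero shift. By choosing the cross-sections of such loops, we bring the constant at every reactor to $\Omega_i$ plus one common constant of suitable sign. The common constant does not affect phase differences. ∎

### Relay reactors supply the missing harmonics

Strips cannot create a harmonic outside $S$, but a reactor can. Assume $d=1$. Choose a finite set $S'\subset S$ with greatest common divisor one, and put

$$K(x)=\sum_{n\in S'}\cos nx.$$

The function $K$ is even and has a unique, nondegenerate global maximum at $x=0$. So for $\beta$ in an open interval $I$ just below $K(0)$, the equation $K(x)=\beta$ has exactly two solutions $\pm X(\beta)$. Here $K'(X)<0$, and $X$ is analytic and nonconstant.

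A *relay* is a reactor of volume $\nu w$ placed between a *leader* and a *follower*. In Eq. 6 we give its link to the leader the function $wK(\cdot+\alpha)$, and its link to the follower the function $w\mu K$. We set its constant $\Omega$ to $-\beta/\nu$. Let $x$ and $\varphi$ be the phases of the relay and the follower relative to the leader. Then

$$\nu\,\dot\theta_{\rm relay}=f(x,\varphi):=K(x-\alpha)+\mu K(x-\varphi)-\beta. \tag{7}$$

Take $\mu>0$ small. There are then arcs $I^\pm$ about $\alpha\pm X(\beta)$, with disjoint closures, such that for all $\varphi$:

- $\partial_xf<0$ on the closure of $I^+$;
- $\partial_xf>0$ on the closure of $I^-$;
- $f\ne0$ outside the two arcs.

Thus $f$ has one stable zero $x^+(\varphi)\in I^+$ and one unstable zero in $I^-$. A relay sitting at $x^+$ adds $wG(\varphi)$, divided by the follower's volume, to the follower's rate, where

$$G(\varphi)=\mu K\big(x^+(\varphi)-\varphi\big). \tag{8}$$

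**Lemma 3.** *If $d=1$, finite positive combinations of the functions $G$, plus constants, are dense in $C^1$ of the circle.*

*Proof.* We first show that every harmonic $k\ge1$ occurs in some $G$. Set $\alpha=0$ and $y=\varphi-x^+(\varphi)$. Eq. 7 gives

$$\varphi=y+X(\beta-\mu K(y)),\qquad G=\mu K(y).$$

For small $\mu$ this change of variable is a diffeomorphism of the circle. Put $E(\beta)=e^{-ikX(\beta)}$. Integrating by parts, the $k$th Fourier coefficient of $G$ is

$$\widehat G_k=\frac{\mu}{2\pi ik}\int_0^{2\pi}K'(y)\,e^{-iky}\,E(\beta-\mu K(y))\,dy=\sum_{j\ge0}\frac{(-1)^j\mu^{j+1}}{(j+1)!}\,E^{(j)}(\beta)\,\widehat{(K^{j+1})}_k. \tag{9}$$

The last step expands $E$ in its Taylor series and integrates by parts again.

The coefficient $\widehat{(K^{j+1})}_k$ is $2^{-j-1}$ times the number of ways to write $k$ as an ordered sum of $j+1$ elements of $\pm S'$. Since $\gcd S'=1$, it is positive for some $j$. For that $j$, the derivative $E^{(j)}$ does not vanish identically on $I$. Otherwise $E$ would be a polynomial of modulus one on an interval, and hence constant. Choose $\beta$ with $E^{(j)}(\beta)\ne0$. Eq. 9 is then a nonzero convergent power series in $\mu$, so $\widehat G_k\ne0$ for all sufficiently small $\mu>0$.

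Changing $\alpha$ translates $G$ to $G(\cdot-\alpha)$. Let $\Lambda$ annihilate constants and be nonnegative on every $G$. The continuous function $\alpha\mapsto\Lambda(G(\cdot-\alpha))$ is nonnegative and has mean zero, so it vanishes. Its Fourier coefficients give $\widehat G_k\,\Lambda(e^{ik\varphi})=0$. Hence $\Lambda$ annihilates every harmonic, and $\Lambda=0$. The separation theorem completes the proof. ∎

### Central pattern generator with prescribed gaits

A *gait* of $N$ output reactors is a list of phases $\mathbf s=(s_1,\dots,s_N)$, taken up to a common shift. A *pulse of angle* $\Delta$ is a temporary change in the kinetics of one reactor, begun at a set phase, that would shift the phase of an isolated reactor by $\Delta$. Its duration does not depend on $\varepsilon$. Timed illumination provides such pulses in the photosensitive BZ reaction.[1]

**Theorem.** *Suppose $d=1$. Let $\mathbf s^1,\dots,\mathbf s^M$ be any gaits of $N$ outputs, and let $\eta>0$. There is a planar network, consisting of the outputs, a clock, a selector and finitely many relays, with the following properties for all sufficiently small $\varepsilon>0$.*

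*(a) It has $M$ exponentially orbitally stable periodic states. In state $m$, the phase differences of the outputs stay within $\eta$ of those of $\mathbf s^m$.*

*(b) For a given preparation, almost every choice of initial phases leads to one of these states.*

*(c) For each $m\ne m'$ there is an arc $J_{mm'}$ such that a pulse on the selector alone, with angle in $J_{mm'}$, takes state $m$ to state $m'$.*

*(d) These properties persist under sufficiently small errors in volumes, lengths and cross-sections. They also persist if $\mathbf R$ is replaced in each reactor by $\mathbf R+\varepsilon\widetilde{\mathbf R}_i$, with $\widetilde{\mathbf R}_i$ smooth and sufficiently small.*

The threshold for $\varepsilon$ may depend on the preparation and on the pulses used.

*Proof.* **Target equations.** Call the clock $a$ and the selector $b$. Let $\psi=\theta_b-\theta_a$ and $y_i=\theta_i-\theta_a$. We aim for the system

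$$\dot\psi=G_0(\psi),\qquad\dot y_i=G_i^a(y_i)+G_i^b(y_i-\psi). \tag{10}$$

The selector will hold one of $M$ phases. Each output will lock only where its signals from the clock and the selector coincide.

Fix representatives of the gaits, and set $\mathbf s^m=\mathbf s^1$ for $M<m\le2M$. Choose points $\psi_1,\dots,\psi_{2M}$ so that the first $M$ alternate around the circle with the last $M$, and so that

$$\psi_m-\psi_l\ne s_i^k-s_i^l\pmod{2\pi}\qquad\text{for all }i,k\text{ and all }m\ne l. \tag{11}$$

This excludes only finitely many hypersurfaces. Let $G_0$ be smooth, with simple zeros at exactly these points and with negative slope at $\psi_1,\dots,\psi_M$.

Let $W$ be a smooth bump supported in $[-\rho,\rho]$, with $0\le W\le3/4$. Require that $W=1/2$ only at $-\rho/2$, where $W'>0$, and at $0$, where $W'<0$. Let $\Sigma_i$ be the set of distinct values among $s_i^1,\dots,s_i^M$. Define

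$$G_i^a(y)=-1+\sum_{s\in\Sigma_i}W(y-s),\qquad G_i^b(y)=\sum_{l=1}^{2M}W(y-s_i^l+\psi_l).$$

When $\psi=\psi_m$, the bumps of the second term in Eq. 10 are centered at $s_i^l-\psi_l+\psi_m$. By Eq. 11 these centers are distinct, and only the one with $l=m$ belongs to $\Sigma_i$. Take $\rho$ small enough that bumps with different centers do not overlap. Then $\dot y_i=-1+2W(y_i-s_i^m)$ near $s_i^m$, and $\dot y_i\le-1/4$ elsewhere. The equation for $y_i$ has exactly two zeros: a stable one at $s_i^m$ and an unstable one at $s_i^m-\rho/2$.

The Jacobian of Eq. 10 is triangular. All its equilibria are therefore hyperbolic, and the sinks are exactly the points $(\psi_m,\mathbf s^m)$ with $m\le M$. A chain recurrent point must project to a zero of $G_0$. Over such a zero the flow is a product of the circle flows just described. By fact C1 of Supplement S1, the equilibria are the only chain recurrent points.

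**Relays.** By Lemma 3, approximate each of $G_0$, $G_i^a$ and $G_i^b$ in $C^1$ by a constant plus a finite sum $\sum wG$. Install one relay for each term. Its leader and follower are $(a,b)$, $(a,i)$ and $(b,i)$ in the three cases. The constants become $\Omega_b$ and $\Omega_i$, and we set $\Omega_a=0$.

Give the clock volume $1/\delta$, the selector volume $1$ and each output volume $\delta$. For relays that drive outputs, replace $w$ by $\delta w$. The effect of each relay on its follower is then independent of $\delta$, while its effect on its leader is $O(\delta)$.

At $\delta=0$ we obtain a slow-fast system with small parameter $\nu$. With all relays at their stable zeros, it reduces to a system as close as we wish to Eq. 10. Supplement S2 proves that for small $\nu$ the whole system is selective and has exactly $M$ sinks. Their output phases are as close as we wish to the prescribed gaits. The proof covers orbits on which relays stay near their unstable zeros.

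**Switching.** Since $\rho$ is small, $s_i^m\ne s_i^{m'}-\rho/2$. So the point $(\psi_{m'},\mathbf s^m)$ lies in the basin of sink $m'$ of Eq. 10. A closed neighborhood of this point lies in the corresponding basin of every sufficiently close vector field. We make the relay approximation this close. Then shifting the selector from sink $m$ by any $\Delta$ near $\psi_{m'}-\psi_m$ puts $(\psi,\mathbf y)$ inside that neighborhood.

We must also check the relays after the shift. Those led by the clock are still in their arcs $I^+$. For a relay led by the selector, both $x$ and $\varphi$ decrease by $\Delta$, so Eq. 7 becomes

$$f=K(x-\Delta-\alpha)+\mu K(x-\varphi)-\beta.$$

This vanishes for only finitely many $\Delta$. Choose a small closed arc $J_{mm'}$ near $\psi_{m'}-\psi_m$ that avoids all such values. After a shift in $J_{mm'}$, the fast flow carries every relay to its stable zero. By Fenichel's theorem (Supplement S1), the shifted sink lies in the basin of sink $m'$ when $\nu$ is small.

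**Strips.** Fix $\nu$. Selectivity is preserved by $C^1$-small perturbations (Supplement S1), and so is the inclusion of a compact set in the basin of a hyperbolic sink. We may therefore take $\delta>0$ small and then replace all links and constants by strips and loops, using Lemma 2.

The graph joining $a$ to $b$, and both of them to every output, is planar. It stays planar when relays, parallel strips and loops are added. Since $L_0$ is arbitrary, the strips can all be made long enough to route.

Parts (a) and (b) now follow from Lemma 1(i) and (ii). As $\varepsilon\to0$, the state after a pulse tends to one whose phases are those of the shifted sink, so Lemma 1(iii) gives (c). The errors in (d) change the phase model by a $C^1$-small amount, and the proof of Lemma 1 is unaffected by them. ∎

If $S$ contains every positive integer, Lemma 2 realizes Eq. 10 directly. No relays are then needed, and $N+2$ reactors suffice for any number of gaits.

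### The condition on the chemistry is sharp

**Proposition 1.** *If $d\ge2$, no gait of $N\ge2$ outputs attracts more than a fraction $d^{1-N}$ of the initial phases in the phase model of any network. If $S$ is empty, the phase model has no attracting gait.*

*Proof.* If $d\ge2$, every $H_L$ has period $2\pi/d$. Advancing any one phase by $2\pi/d$ is then a measure-preserving symmetry of Eq. 4. Each gait has $d^{N-1}$ distinct images under these symmetries, and their basins have equal measure. If $S$ is empty, the right side of Eq. 4 is constant. ∎

When these images are hyperbolic sinks, they all persist in Eqs. 1 and 2, by the local argument in Step 4 of Supplement S3. The proposition does not address designs that rely on higher orders in $\varepsilon$.

The condition $d=1$ holds whenever $g_1\ne0$. For BZ it can be read from the thin-wall interaction function, whose harmonics are proportional to $g_n$. Norton et al. computed this function for bromine coupling in the Vanag-Epstein model.[2] For two equal reactors they found four fixed points, with a very small in-phase basin and a large anti-phase basin. If $d$ were 2, the basins would be equal. If $d$ were larger, there would be at least six fixed points. Their calculation therefore implies $d=1$ for that model. This application rests on their numerical result; the Theorem does not.

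### The lamprey gait

When $g_1\ne0$, the lamprey gait needs no selector and no relays. Join two pacemakers of unit volume by one strip. By Eq. 4 their phase difference obeys

$$\dot\varphi=4A\sum_{n\ge1}\operatorname{Im}h_n(L)\,\sin n\varphi.$$

Since $|\sin n\varphi|\le n|\sin\varphi|$, the right side is a positive function times $\sin\varphi$ whenever

$$\operatorname{Im}h_1(L)>\sum_{n\ge2}n\,|h_n(L)|. \tag{12}$$

In that case the in-phase state repels, and the anti-phase state attracts everything else. As $L\to\infty$, the sum is $o(|h_1|)$ and

$$\chi(L):=\arg h_1(L)=\arg(g_1q_1)-L\operatorname{Im}q_1+o(1).$$

Hence Eq. 12 holds on infinitely many intervals of lengths.

**Proposition 2.** *Suppose $g_1\ne0$. For any number of segments, any lag $\sigma>0$ per segment and small $\varepsilon$, there is a mirror-symmetric network with one strip per link, plus loops, in which a single periodic state attracts almost all initial phases. In this state the two sides are exactly half a period apart, and the lag per segment is as close to $\sigma$ as desired.*

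*Proof.* Take a pacemaker strip satisfying Eq. 12. Attach the $j$th segment of each side, of volume $\delta$, to that side's pacemaker by a strip of length

$$L_j=L_1+(j-1)\sigma/\operatorname{Im}q_1.$$

Choose its cross-section so that $2A|h_1(L_j)|=\delta$, and cancel the constant terms with loops. At $\delta=0$, the phase of the segment relative to its pacemaker obeys $\dot y_j=\cos(y_j-\chi(L_j))$, up to an error. The error is $C^1$-small if $L_1$ is large and the pacemaker strip is narrow.

This triangular system has only hyperbolic equilibria as chain recurrent points, so it is selective. Its only sink has $\varphi=\pi$ and $y_j$ close to $\chi(L_j)+\pi/2$, which decreases by nearly $\sigma$ per segment. Take $\delta>0$ small and apply Lemma 1.

By uniqueness, the mirror reflection maps the stable periodic state to itself. It therefore acts as a time shift of zero or half a period. Since $\varphi$ is near $\pi$, the shift is half a period. ∎

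To illustrate the scale, suppose that $\kappa=0$ and $|g_n|\le|g_1|$ for $n\ge2$. Put $\ell=\sqrt{2D/\omega}$. For $L\ge5\ell$,

$$\frac{|h_n|}{|h_1|}\le\frac{\sqrt n\,\cosh(L/\ell)}{\sinh(\sqrt n\,L/\ell)}\le1.001\,\sqrt n\,e^{-5(\sqrt n-1)}.$$

In $\sum_{n\ge2}n^{3/2}e^{-5(\sqrt n-1)}$, the first three terms total less than $0.545$, and comparison with an integral bounds the rest by $0.067$. So Eq. 12 holds whenever $\sin\chi(L)\ge0.62$. This occurs for some $L$ between $5\ell$ and $12\ell$. With $D=10^{-9}\ \mathrm{m^2\,s^{-1}}$ and $T=300$ s, we have $\ell\approx0.31$ mm. The required strip is then 1.5 to 3.7 mm long, compared with the 70 µm wall of Litschel et al.

## Conclusions

In the weak-coupling limit, geometry is enough to program the gaits of a reaction-diffusion network. Any finite set of gaits can be installed, almost every start reaches one of them, and one reactor selects among them. Within the model, this achieves the multi-attractor goal posed by Litschel et al. and removes the competing attractor of their CPG. The only requirement on a stable oscillator is $d=1$.

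We have not built or simulated these networks. The Theorem gives no bounds on the number of relays, the volume ratios or the tolerances, and the tolerances may be tight. Long strips also couple weakly. In the example above, the first harmonic is transmitted over two hundred times less strongly per unit area than through a 70 µm wall. Convergence may therefore take longer than the roughly 70 oscillations available in present sealed reactors.[3] Reactors with a sustained supply of reagents would be the natural setting for a test.

---

# Supplemental Materials

## S1. Standard results and persistence of selectivity

For a $C^1$ vector field $F$ on a torus, let $\mathcal R(F)$ be the chain recurrent set, defined by pseudo-orbits of the time-one map. We use the following results.

**C1.**[15] The set $\mathcal R(F)$ is compact and invariant, and each of its points is chain recurrent for the flow restricted to $\mathcal R(F)$. A point on the boundary of a closed region that the flow maps into its own interior is not chain recurrent.

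**C2.**[15] Let $U$ be a neighborhood of $\mathcal R(F)$. Every infinite pseudo-orbit with sufficiently small jumps eventually stays in $U$. Also, $\mathcal R(\widetilde F)\subset U$ for every $\widetilde F$ sufficiently $C^1$-close to $F$.

**Inertia theorem.**[16] If a real matrix $B$ has no eigenvalue on the imaginary axis, there is a symmetric $Q$ for which $QB+B^{\mathsf T}Q$ is positive definite. The number of positive eigenvalues of $Q$ equals the number of eigenvalues of $B$ with positive real part.

**Fenichel's theorem.**[17] In a smooth slow-fast system, a compact, normally attracting manifold of equilibria of the fast flow persists for small $\nu$ as an invariant manifold. This manifold contains every orbit that stays near it for all time, and its flow converges in $C^1$ to the reduced flow. An orbit that the fast flow carries to the manifold is asymptotic to an orbit on it. The starting point of that orbit converges, as $\nu\to0$, to the landing point of the fast flow.

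Apply the inertia theorem to $DF-\lambda I$ with $\lambda$ small. It shows that a small box around a hyperbolic equilibrium other than a sink is an escape box. So $F$ is selective whenever $\mathcal R(F)$ is a finite set of hyperbolic equilibria. By C2, and because hyperbolic equilibria persist as isolated invariant sets, nearby fields also have a chain recurrent set of this kind.

Selectivity itself is an open property. By C2, the chain recurrent set of a nearby field lies in the same escape boxes and in small balls around the sinks. Each ball lies in the basin of the perturbed sink, so it contains no other chain recurrent point. The inequality defining an escape box is strict on a compact set, so it persists.

## S2. The relay system is selective

Let $Y=(\psi,\mathbf y)$, and let $x_r$ be the phase of relay $r$ relative to its leader. At $\delta=0$, in the fast time obtained by dividing slow time by $\nu$, the equations are

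$$\frac{dx_r}{ds}=f_r(x_r,Y)+O(\nu),\qquad\frac{dY}{ds}=O(\nu). \tag{S1}$$

The remainders are $O(\nu)$ in $C^1$.

For small $\nu$, each $x_r$ crosses the two gaps between its arcs monotonically, from $I_r^-$ to $I_r^+$. By C1, no point with $x_r$ in a closed gap is chain recurrent. The chain recurrent set therefore lies in the boxes

$$U_{\boldsymbol\sigma}=\prod_rI_r^{\sigma_r}\times\mathbb T^{N+1},\qquad\sigma_r\in\{+,-\},$$

whose closures are disjoint.

*Boxes with some $\sigma_r=-$.* Let $Q$ be diagonal, with entry $+1$ for each $x_r$ with $\sigma_r=-$, entry $-1$ for the other $x_r$, and entry $-\Gamma$ for each component of $Y$. Its positive directions are confined to arcs, so the boundedness condition holds.

Choose $\lambda>0$ and $C$ so that $|\partial_xf_r|\ge2\lambda$ on the closed arcs and $\|\partial_Yf\|\le C$. The Jacobian $J$ of Eq. S1 then satisfies

$$\xi^{\mathsf T}Q(J-\lambda I)\xi\ge\lambda|\xi_x|^2-C|\xi_x||\xi_Y|+\lambda\Gamma|\xi_Y|^2-O(\nu\Gamma)|\xi|^2.$$

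This is positive definite for $\Gamma=1+C^2/\lambda^2$ and small $\nu$. Thus $U_{\boldsymbol\sigma}$ is an escape box.

*The box with all $\sigma_r=+$.* Here each $x_r$ is drawn toward $x_r^+(Y)$ at a rate bounded below. An orbit that stays in the box for all time therefore has $x_r-x_r^+(Y)=O(\nu)$, and lies on Fenichel's invariant torus. By C1, the chain recurrent points in this box are chain recurrent for the flow on that torus.

That flow is $C^1$-close to Eq. 10. By S1, its chain recurrent set is a finite set of hyperbolic equilibria, exactly $M$ of which are sinks. The normal directions contract, so these equilibria are hyperbolic in the full system, with the same sinks. We enclose the others in small escape boxes. The relay system is therefore selective. ∎

## S3. Proof of Lemma 1

**The return map.** From each strip profile, subtract the linear function with the same end values. The remainder vanishes at both ends. We take it in the domain of $(-\partial_x^2)^{7/8}$, which embeds in $C^1[0,L]$. The boundary fluxes are bounded linear functionals on this space. Eqs. 1 and 2 then form a semilinear parabolic system, whose solutions at positive times depend smoothly on time, initial data and $\varepsilon$.[18]

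At $\varepsilon=0$ there is an invariant torus on which all reactors follow $\gamma$ and all strips carry their periodic profiles. Near it we use as coordinates the asymptotic phases and a variable $z$. This variable collects coordinates transverse to $\gamma$ and the deviations of the strip remainders from their periodic values.

At $\varepsilon=0$ the linearized $z$-dynamics decays exponentially. The reactor components decay by Floquet stability. The strip components obey Dirichlet heat equations forced by the reactor components.

Let $\Pi$ be the map after $n_0$ returns to the section on which the reference reactor has phase zero. Choose $n_0$ so that its $z$-derivative on the torus has norm at most $1/4$ at $\varepsilon=0$. Put $\tau=n_0T\varepsilon$. Asymptotic phase differences are constant when $\varepsilon=0$, so

$$\Pi(\phi,z)=\big(\phi+\tau\mathcal F(\phi,z),\ \mathcal Z(\phi,z)\big),$$

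where $\mathcal F$ and $\mathcal Z$ are smooth and depend smoothly on $\varepsilon$.

By Eq. 2, the exact phase equation is

$$\frac{d\theta_i}{dt}=\omega+\frac{\varepsilon D}{V_i}\,\frac{\partial\Theta}{\partial u}(\mathbf c_i)\sum_{\text{ends at }i}A\,\partial_xv\big|_{x=0}.$$

Integrating along the unperturbed torus shows that $\mathcal F(\phi,0)=F(\phi)$ at $\varepsilon=0$. We also have $\mathcal Z(\phi,0)=0$ at $\varepsilon=0$.

By compactness of the torus there is a constant $C$ with the following property. For any $\zeta>0$, we can choose $r_0>0$ and then $\varepsilon$ so small that on $|z|\le r_0$,

$$\|\mathcal F(\cdot,z)-F\|_{C^1}\le\zeta,\quad\|\partial_z\mathcal F\|\le C,\quad\|\partial_\phi\mathcal Z\|\le\zeta,\quad\|\partial_z\mathcal Z\|\le\tfrac12,\quad|\mathcal Z|\le\tfrac12|z|+O(\varepsilon)\le r_0. \tag{S2}$$

Below, $\zeta$ is chosen small first, and then $\varepsilon$.

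**Step 1: reduction to the phases.** Consider a $C^1$ graph $z=z(\phi)$ over the whole torus, with $|z|\le r_0$ and slope at most $3\zeta$. The induced map of $\phi$ is $C^1$-close to the identity, so it is a diffeomorphism. By Eq. S2, the image is again a graph, with slope at most

$$\frac{\zeta+3\zeta/2}{1-O(\tau)}\le3\zeta.$$

Along the successive graphs, the dynamics is therefore

$$\phi_{k+1}=\phi_k+\tau F_k(\phi_k),\qquad\|F_k-F\|_{C^1}=O(\zeta), \tag{S3}$$

uniformly in $k$. Each step is a diffeomorphism.

Every preparation becomes such a graph after a time independent of $\varepsilon$. At $\varepsilon=0$ it converges uniformly to the torus with $\phi$ unchanged. Once it is in $|z|\le r_0$, each application of $\Pi$ takes a slope $\varsigma$ to at most $\zeta+\varsigma/2$, so the slope falls below $3\zeta$. Continuity extends this finite-time statement to small $\varepsilon$.

**Step 2: localization.** Sample Eq. S3 every $\lfloor1/\tau\rfloor$ steps. By Gronwall's inequality, the samples form a pseudo-orbit of $F$ with jumps $O(\zeta+\tau)$. By C2 they eventually stay close to $\mathcal R(F)$. Since $\mathcal R(F)$ is invariant, the intermediate points do too. Single steps have size $O(\tau)$. Hence each orbit eventually stays in one escape box or in a small ball around one sink.

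**Step 3: escape boxes retain a null set.** Suppose two orbits of Eq. S3 stay in the closure of an escape box from step $k_0$ onward. Let $\xi_k$ be the difference of their lifts. The lifted box is convex, so $\xi_{k+1}=(I+\tau J_k)\xi_k$, where $J_k$ is an average of $DF_k$ over a segment in the box.

For small $\zeta$, the symmetric part of $Q(J_k-\lambda I)$ is uniformly positive definite. It absorbs the $O(\tau^2)$ term when $\tau$ is small, which gives

$$\xi_{k+1}^{\mathsf T}Q\xi_{k+1}\ge(1+2\tau\lambda)\,\xi_k^{\mathsf T}Q\xi_k.$$

The left side is bounded above for all $k$. Therefore $\xi_{k_0}^{\mathsf T}Q\xi_{k_0}\le0$.

It follows that the lifted set of points retained from step $k_0$ meets each line parallel to a positive eigenvector of $Q$ at most once. The set is closed, so it has measure zero by Fubini's theorem. Pull it back by the preceding diffeomorphisms, and take the union over $k_0$ and over the boxes. Almost every initial $\phi$ therefore ends in a ball around a sink.

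**Step 4: convergence near a sink.** Near a sink $p$, choose an inner product, a number $\lambda>0$ and a closed ball $B$ on which $\langle\xi,DF\,\xi\rangle\le-2\lambda|\xi|^2$. Absorb the change of norm into $C$ and $\zeta$. For two points of $B\times\{|z|\le r_0\}$, the differences after one step satisfy

$$|\Delta\phi_+|\le(1-\tau\lambda)|\Delta\phi|+C\tau|\Delta z|,\qquad|\Delta z_+|\le\zeta|\Delta\phi|+\tfrac12|\Delta z|.$$

Since $|\mathcal F(p,z)|\le\zeta$, this set is mapped into itself when $\zeta$ is small. If $\zeta\le\lambda/(8C)$, then $\Pi$ contracts the distance $|\Delta\phi|+4C\tau|\Delta z|$ by the factor $\max(1-\tau\lambda/2,\,3/4)$. It therefore has a unique fixed point in the set, which attracts the whole set exponentially.

By Eq. S2, the fixed point has $z=O(\varepsilon)$, and hence $\phi=p+O(\varepsilon)$. Its image after a single return is another fixed point in the same set, so the two coincide. This gives a stable periodic state with period $T+O(\varepsilon)$ and proves (i). Together with Step 3 it proves (ii).

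For (iii), the given state and its neighbors enter $|z|\le r_0$ in a bounded time, during which their phase differences change by $O(\varepsilon)$. They then follow the flow of $F$, with error $O(\zeta+\tau)$, for the bounded slow time needed to enter $B$. Step 4 applies from there. ∎
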